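\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\ch}{\text{ch}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A One-Iteration Proof of Double-Exponential Fall for Protograph LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Pradhan, Thangaraj and Subramanian that, below threshold, protograph density evolution converges double-exponentially if the degree-2 variable nodes form no cycle. The error probability on each edge is raised to a fixed power between 1 and 2, and the largest of these powers is shown to decrease superlinearly in every single iteration. The argument covers all binary-input symmetric channels, and its exponent is the best possible in terms of the longest degree-2 path. Elementary large-girth lifts are included, so that the existence of deterministic codes with block-error thresholds is proved in full.
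\end{abstract}

\section{Introduction}
Low-density parity-check (LDPC) codes \cite{Gallager} are commonly designed by density evolution, which finds the noise threshold below which the message-error rate of iterative decoding tends to zero \cite{mct}. Control of the block-error rate asks for more. At blocklength $n$, density evolution is exact for only $O(\log n)$ iterations, and within this time the message-error rate has to drop well below $1/n$. A double-exponential fall with iterations is enough for this purpose.

In \cite{Lentmaier}, double-exponential fall was established for minimum variable-node degree 3. In that case, the error measure obeys a scalar inequality $x_{t+1}\le Ax_t^2$, and the result follows by iteration. In \cite{Jin}, degree-2 nodes in an accumulate structure were admitted by adapting the update schedule (see the account in \cite{Kudekar}). Protograph codes \cite{Thorpe} with at most one degree-2 neighbor per check node were treated in \cite{PST13}. The general result is due to Pradhan, Thangaraj and Subramanian \cite[Theorems 1 and 3]{PTS}, who allow a cycle-free degree-2 subgraph and use this freedom to obtain block-error thresholds near capacity. Their argument is also the starting point of the extension to degree-1 and generalized nodes in \cite{PT17}.

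The difficulty with degree-2 nodes is that the largest error probability is no longer squared in each iteration. In \cite{PTS}, a squaring is recovered over a window of $|v_2|+1$ iterations, where $|v_2|$ is the number of degree-2 nodes. Two arrays of exponents and a sequence of constants are carried through the window by induction, and the final exponents are determined by an argument by contradiction that retraces the window.

The contribution of this paper is a proof that needs no window. We change the quantity being measured, so that one iteration of density evolution gives a scalar inequality $M_{t+1}\le K^2M_t^{\lambda}$ with $\lambda>1$. The proof then ends as it does for minimum degree 3. The final iteration step is the standard one of \cite{Lentmaier,PTS}, and the general device of giving each of several coupled sequences its own exponent is known in numerical analysis \cite{Schmidt}. What is supplied here is an explicit choice of exponents, read off from the degree-2 subgraph.

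Notation is fixed in Section \ref{sec:proto}, and the new proof is in Section \ref{sec:bec}. Sections \ref{sec:bms} and \ref{sec:girth} carry the result over to symmetric channels and to block-error rates. They use known ideas, which are credited there and proved for completeness. The stability analysis and the numerical optimization of \cite{PTS} are neither used nor revisited.

\section{Protograph LDPC Codes}
\label{sec:proto}
A protograph is a finite bipartite multigraph $G=(V\cup C,E)$ with variable nodes $V$, check nodes $C$ and $N=|E|$ edges. An edge $e$ joins $v(e)\in V$ to $c(e)\in C$, and $d(e)$ is the degree of $v(e)$. As in \cite{PTS}, all variable nodes have degree at least 2. The edges other than $e$ at $v(e)$ and at $c(e)$ form the sets $E_v(e)$ and $E_c(e)$, respectively. We say that $g$ \emph{feeds} $e$ if $g\in E_c(f)$ for some $f\in E_v(e)$.

The degree-2 subgraph $G_2$ consists of the degree-2 variable nodes, their edges and their neighbors. Two parallel edges count as a cycle. We write $L$ for the largest number of variable nodes on a path in $G_2$, with $L=0$ if $G_2$ is empty.

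\subsection{Lifted graphs}
A lift of $G$ is specified by a finite set $\Omega$ and a permutation $\pi_e$ of $\Omega$ for each $e\in E$. Its node set is $(V\cup C)\times\Omega$, and for each $s\in\Omega$ an edge of type $e$ joins $(v(e),s)$ to $(c(e),\pi_e(s))$. The lift is the Tanner graph of a code of blocklength $n=|V||\Omega|$ and design rate $1-|C|/|V|$.

\subsection{Tree computation graphs}
\label{sec:tree}
We use the following textbook facts on standard message passing (belief propagation) over memoryless binary-input symmetric channels \cite[Chs.~3, 4]{mct}. Error probabilities do not depend on the codeword, so the all-$+1$ word is assumed sent. If the girth exceeds $4t$, the neighborhood of radius $2t$ of every variable node is a tree. In the first $t$ iterations, the quantities combined at a node are then independent, and their distributions are those given by density evolution. Each of these is the distribution of the log-likelihood ratio (LLR) of some symmetric channel with input $+1$. Finally, the error probabilities of density evolution are monotone under channel degradation, so they tend to zero at every noise level below threshold.

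\section{Density Evolution and Double-Exponential Fall}
\subsection{Binary erasure channel}
\label{sec:bec}
Over the binary erasure channel BEC$(\epsilon)$, let $x_t(e)$ be the erasure probability of a variable-to-check message of type $e$ in iteration $t$. Then $x_0(e)=\epsilon$ and
\begin{equation}
x_{t+1}(e)=\epsilon\prod_{f\in E_v(e)}\Big(1-\prod_{g\in E_c(f)}(1-x_t(g))\Big).
\label{eq:de}
\end{equation}
The threshold is $\epsilon_{\text{th}}=\sup\{\epsilon:\max_e x_t(e)\to0\}$. By the union bound,
\begin{equation}
x_{t+1}(e)\le\prod_{f\in E_v(e)}\ \sum_{g\in E_c(f)}x_t(g).
\label{eq:union}
\end{equation}

Roughly, a node of degree 3 doubles $\log(1/x)$, and up to $L$ nodes of degree 2 may then follow with no gain. The idea is to share the factor 2 equally among these $L+1$ steps, so that each of them gains $2^{1/(L+1)}$.

\begin{theorem}
\label{thm:bec}
Let $G_2$ be cycle-free, and let $\alpha=1/(L+1)$. For every $\epsilon<\epsilon_{\text{th}}$, there is a $\beta>0$ such that
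\[
x_t(e)\le\exp(-\beta2^{\alpha t})
\]
for all $e\in E$ and all sufficiently large $t$.
\end{theorem}

\begin{proof}
Let $h(e)\le L$ be the largest number of variable nodes on a path in $G_2$ that starts from $c(e)$ along $e$, with $h(e)=0$ if $e$ is not in $G_2$. Set $\lambda=2^{\alpha}$ and
\[
w(e)=\lambda^{h(e)}\in[1,2),\qquad M_t=\max_e x_t(e)^{w(e)}.
\]
Whenever $g$ feeds $e$, we have
\begin{equation}
(d(e)-1)\,w(e)\ge\lambda\,w(g).
\label{eq:weight}
\end{equation}
For $d(e)\ge3$, this holds because the left side is at least $2=\lambda^{L+1}$. For $d(e)=2$, it says that $h(e)\ge h(g)+1$. This holds because $G_2$ is cycle-free, so the two edges at $v(e)$ followed by the (possibly empty) path defining $h(g)$ form a path.

Fix $e$, and choose $g$ with the largest $x_t(g)$ among the edges feeding $e$. (If there are none, $x_{t+1}(e)=0$.) By \eqref{eq:union}, $x_{t+1}(e)\le Kx_t(g)^{d(e)-1}$ with $K=N^N$. Raising this to the power $w(e)$, and using \eqref{eq:weight} and $x_t(g)\le1$, we get
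\[
x_{t+1}(e)^{w(e)}\le K^2x_t(g)^{\lambda w(g)}.
\]
Hence, in every iteration,
\begin{equation}
M_{t+1}\le K^2M_t^{\lambda}.
\label{eq:scalar}
\end{equation}

With $A=K^{2/(\lambda-1)}$, \eqref{eq:scalar} reads $AM_{t+1}\le(AM_t)^{\lambda}$. Below threshold $M_t\to0$, so $AM_R\le\exp(-1)$ for some $R$. For all $t\ge R$, it follows that
\[
x_t(e)^2\le M_t\le AM_t\le\exp(-\lambda^{t-R}),
\]
which is the claim with $\beta=\lambda^{-R}/2$.
\end{proof}

Theorem \ref{thm:bec} contains \cite[Theorem 1]{PTS}. The second hypothesis there, which connects each degree-2 node to a node of higher degree, is not needed. Nothing is lost in the exponent either, since the proof in \cite{PTS} yields $\alpha=1/(|v_2|+1)$ and $L\le|v_2|$. The next example shows that no larger function of $L$ can serve as $\alpha$.

\begin{example}
Join two degree-3 variable nodes by three internally disjoint paths, each passing through $L$ variable nodes and $L+1$ check nodes, all of degree 2. Here $x_t(e)\le\epsilon^{t+1}$, so $\epsilon_{\text{th}}=1$. Let $z_t$ be the common value of $x_t(e)$ on the six edges with $d(e)=3$. From \eqref{eq:de}, $z_{t+L+1}=\epsilon(\epsilon^Lz_t)^2$. Therefore, when $t$ is a multiple of $L+1$,
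\[
z_t=\epsilon^{(2L+2)2^{t/(L+1)}-(2L+1)}.
\]
\end{example}

\subsection{Binary-input symmetric channel}
\label{sec:bms}
The proof of Theorem \ref{thm:bec} uses only that the numbers $x_t(e)$ lie in $[0,1]$, satisfy \eqref{eq:union} and tend to zero. Following the approach of \cite{Khandekar,Lentmaier,PTS}, we check these properties for Bhattacharyya parameters.

Let $\ell\in(-\infty,+\infty]$ be the variable-to-check message of type $e$ in iteration $t$ of density evolution, and let $p_+$, $p_-$ be the output densities of the symmetric channel whose LLR it is. Its error probability and Bhattacharyya parameter are
\begin{align*}
P_t(e)&=\tfrac12\int\min(p_+,p_-),\\
B_t(e)&=\int\sqrt{p_+p_-}=\Ex[\exp(-\ell/2)].
\end{align*}
The Cauchy--Schwarz inequality gives $B_t(e)\le1$. Applied to $p_+p_-=\min(p_+,p_-)\max(p_+,p_-)$, it also gives
\begin{equation}
B_t(e)\le2\sqrt{P_t(e)}.
\label{eq:BP}
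\end{equation}

\begin{lemma}
\label{lem:bhatt}
Inequality \eqref{eq:union} holds with $B$ in place of $x$.
\end{lemma}
\begin{proof}
In terms of $a=\exp(-\ell)$, we have $\tanh(\ell/2)=(1-a)/(1+a)$. So the $\tanh$ rule at a check node combines $a_1$ and $a_2$ into
\[
\frac{a_1+a_2}{1+a_1a_2}\le(\sqrt{a_1}+\sqrt{a_2})^2.
\]
By repetition, $\sqrt a$ at the output of a check node is at most the sum of $\sqrt a$ over its inputs. At a variable node, $\sqrt a$ at the output is the product of $\sqrt a$ over the channel value and the inputs, and these are independent. Take expectations, and note that the channel contributes a factor of at most 1.
\end{proof}

Let $\ch(\sigma)$ be a family of binary-input symmetric channels that degrade as $\sigma$ increases, and let $\sigma_{\text{th}}=\sup\{\sigma:\max_eP_t(e)\to0\}$. The following contains \cite[Theorem 3]{PTS}.

\begin{theorem}
\label{thm:bms}
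Let $G_2$ be cycle-free, and let $\alpha=1/(L+1)$. For every $\sigma<\sigma_{\text{th}}$, there is a $\beta>0$ such that
\[
P_t(e)\le B_t(e)\le\exp(-\beta2^{\alpha t})
\]
for all $e\in E$ and all sufficiently large $t$.
\end{theorem}
\begin{proof}
The first inequality follows from $\min(p_+,p_-)\le\sqrt{p_+p_-}$. The numbers $B_t(e)\in[0,1]$ satisfy \eqref{eq:union} by Lemma \ref{lem:bhatt} and tend to zero by \eqref{eq:BP}. So the proof of Theorem \ref{thm:bec} applies to them word for word.
\end{proof}

\section{Large-Girth Protograph LDPC Codes}
\label{sec:girth}
\subsection{Block-error threshold}
The step from messages to blocks is the union bound used in \cite{Lentmaier,PTS}. We state it for $\ch(\sigma)$. The BEC is the special case in which $B_t(e)=x_t(e)$.

\begin{theorem}
\label{thm:block}
Let $G_2$ be cycle-free, let $\sigma<\sigma_{\text{th}}$, and take $\alpha$, $\beta$ from Theorem \ref{thm:bms}. Consider lifts of $G$ with blocklength $n\to\infty$ and girth greater than $4\kappa\log_2n$, for a fixed $\kappa>0$. After $t=\lfloor\kappa\log_2n\rfloor$ iterations, the block-error probability satisfies
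\[
P_B(n)\le n\exp\left(-\tfrac12\beta n^{\kappa\alpha}\right)
\]
for all sufficiently large $n$.
\end{theorem}
\begin{proof}
The girth exceeds $4t$, so Section \ref{sec:tree} applies. Fix a bit and one of its edges, of type $e$ say. The decision LLR $\ell$ of the bit is the sum of the two messages on this edge, which are independent. The outgoing one has Bhattacharyya parameter $B_t(e)$, and that of the incoming one is at most 1. So the bit is wrong or undecided with probability
\[
\Pr(\ell\le0)\le\Ex[\exp(-\ell/2)]\le B_t(e).
\]
Sum over the $n$ bits, and apply Theorem \ref{thm:bms} with $2^{\alpha t}\ge n^{\kappa\alpha}/2$.
\end{proof}

Thus $P_B(n)=o(n^{-k})$ for every $k$, at every noise level below the density evolution threshold. This is the sense in which the block-error and bit-error thresholds coincide in \cite{PTS}.

\subsection{Deterministic construction}
Theorem \ref{thm:block} applies to the lifts of \cite{PTS}, which come from regular large-girth graphs by edge coloring and node splitting. Suitable lifts can also be written down directly by the method of Margulis \cite{Margulis}, using the matrices of Sanov \cite{Sanov},
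\[
U=\begin{bmatrix}1&2\\0&1\end{bmatrix},\qquad W=\begin{bmatrix}1&0\\2&1\end{bmatrix}.
\]
The girth constant proved below is smaller than those quoted in \cite{PTS}, but no outside result is required.

Number the edges of $G$ as $1,\ldots,N$, and assign to edge $j$ the matrix
\[
S_j=U^jW^j=\begin{bmatrix}1+4j^2&2j\\2j&1\end{bmatrix}.
\]
For a prime $q$, let $G^{(q)}$ be the lift with $\Omega=\mathrm{SL}_2(\mathbb{F}_q)$ and $\pi_j(s)=sS_j \bmod q$.

\begin{lemma}
\label{lem:girth}
The length $\gamma$ of any cycle in $G^{(q)}$ satisfies $(2N+1)^{2\gamma}\ge q-1$.
\end{lemma}
\begin{proof}
Starting at a variable node, let $j_1,\ldots,j_\gamma$ be the edge types around the cycle. Consecutive types differ, because no node has two edges of the same type. As the cycle closes, the integer matrix
\begin{align*}
S&=S_{j_1}S_{j_2}^{-1}S_{j_3}\cdots S_{j_\gamma}^{-1}\\
&=U^{j_1}W^{j_1-j_2}U^{j_3-j_2}\cdots W^{j_{\gamma-1}-j_\gamma}U^{-j_\gamma}
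\end{align*}
is congruent to $I$ modulo $q$. All exponents in the second line are nonzero. A nonzero power of $U$ maps column vectors $(x,y)^T$ with $|x|<|y|$ to vectors with $|x|>|y|$, and a nonzero power of $W$ does the reverse. So $S(0,1)^T$ has $|x|>|y|$, and $S\ne I$. Some entry of $S$ therefore has absolute value at least $q-1$. On the other hand, the maximum absolute row sum is submultiplicative, and it is at most $(2N+1)^2$ for each $S_j^{\pm1}$.
\end{proof}

The blocklength of $G^{(q)}$ is $n=|V|q(q^2-1)$, which is at most $(q-1)^4$ for large $q$. By Lemma \ref{lem:girth}, the girth is then at least $\log_2n/(8\log_2(2N+1))$. So Theorem \ref{thm:block} holds for this deterministic sequence with any positive $\kappa<1/(32\log_2(2N+1))$.

\section{Conclusion}
With the exponents $w(e)=2^{h(e)/(L+1)}$, density evolution on a protograph with a cycle-free degree-2 subgraph obeys a one-iteration scalar inequality, just as it does for minimum degree 3. Double-exponential fall follows at once over the BEC and, through Bhattacharyya parameters, over every binary-input symmetric channel. Together with elementary large-girth lifts, this gives a complete proof of the block-error guarantee of \cite{PTS}.

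\end{document}
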